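# A short proof of the Colliander–Kenig–Staffilani theorem for KP-I, for data of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short energy proof of the Colliander–Kenig–Staffilani well-posedness theorem for KP-I in their weighted space $Z_0$. It gives global existence, unconditional uniqueness and Lipschitz dependence with no smallness assumption. Three clauses of the original conclusion are false as printed. We disprove them, prove corrected versions, and prove everything else as stated.

## 1. The result

We consider real solutions, in Duhamel's sense, of
$$\mathcal Lu+\beta\,\partial_x(u^2)=0,\qquad u(0)=u_0,\qquad \mathcal L=\partial_t+\partial_x^3-\partial_x^{-1}\partial_y^2. \tag{1}$$
The free flow $U(t)$ has symbol $e^{it\omega}$, where $\omega=\xi^3+\eta^2/\xi$. The operators $D_x,D_y,J_x,J_y,P_+$ have symbols $|\xi|,|\eta|,\langle\xi\rangle,\langle\eta\rangle,1_{|\eta|\le\xi^2}$, and $P_-=1-P_+$. We split $f=f^h+f^l$ according to $|\xi|\ge1$ or $|\xi|<1$.

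As in [CKS], $\epsilon>0$ is small; $\epsilon\le1/24$ suffices. Put $\alpha=\frac12+\epsilon$, $\Lambda=J_x^{3/4+\epsilon}J_y^\alpha$, $\|f\|=\|f\|_{L^2(\mathbb R^2)}$ and $\|f\|_\alpha=\|\langle y\rangle^\alpha f\|$. Define
$$
\begin{aligned}
[f]&=\|D_x^{-3/4-\epsilon}J_y^{3/2+\epsilon}f^l\|+\|\Lambda f\|_\alpha+\|J_x^{1+\epsilon}f\|_\alpha+\|J_y^{1+\epsilon}f\|_\alpha,\\
\|f\|_{Z_1}&=\|f\|_{H^2}+[f],\\
\|f\|_{Z_0}&=\|f\|_{Z_1}+\|D_x^{-\alpha}J_y^\alpha f^l\|_\alpha+\|D_x^{-1/4-\epsilon}J_y^{1+\epsilon}f^l\|_\alpha .
\end{aligned}
$$
On $[0,T]$, let the norm of $Z_T^{s,\theta}$ be the sum of $\|u\|_{L^\infty_tZ_1}$, the smoothing norms
$$\|\partial_xP_+\Delta u^h\|_{L^\infty_xL^2_{ty}},\quad \|D_x^sP_-\Delta u^h\|_{L^\infty_yL^2_{tx}}, \tag{2}$$
$$\|\partial_xP_+\Lambda u^h\|_{L^\infty_xL^2_{ty}},\quad \|\partial_xP_-\Lambda u^h\|_{L^\infty_yL^2_{tx}}, \tag{3}$$
and, for $g=u^h$ and $g=u^l$, the maximal norms
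$$\|\langle y\rangle^\alpha \nabla g\|_{L^2_tL^\infty_{xy}},\quad\|\langle y\rangle^\alpha g\|_{L^2_yL^\infty_{tx}},\quad \|\langle y\rangle^\alpha u^h\|_{L^2_xL^\infty_{ty}},\quad\|\langle y\rangle^\theta u^l\|_{L^2_xL^\infty_{ty}}. \tag{4}$$

Theorem 2.1 of [CKS] assumes that $u_0\in Z_0$ and that certain low-order norms of $u_0$ are at most $\delta(T)$. It asserts that there is a unique solution in $C([0,T];Z_0)\cap Z_T^{1,\alpha}$, locally Lipschitz in $u_0$. We prove the following.

**Theorem 1.** *Let $T>0$ and $0\le\theta<\alpha$. For every $u_0\in Z_0$, problem (1) has a unique solution $u\in L^\infty([0,T];H^2)$. It satisfies*
$$u\in C([0,T];Z_1)\cap Z_T^{1/2,\theta},\qquad u-U(t)u_0\in C([0,T];Z_0).$$
*If $u,v$ have data of $Z_0$ norm at most $C_0$, then $w=u-v$ satisfies*
$$\|w\|_{Z_T^{1/2,\theta}}+\|w-U(t)w_0\|_{L^\infty_tZ_0}\le C(T,C_0,\beta,\epsilon,\theta)\,\|w_0\|_{Z_0}. \tag{5}$$

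In particular, $u\in C([0,T];Z_0)$ exactly when the free wave $U(t)u_0$ lies in that space. The conclusion differs from the printed one in three places, and each change is necessary.

**Proposition 2.** *For every $\beta$ and $T$:*

*(a) there are arbitrarily small $u_0\in Z_0$ for which both of the last two terms of $\|u(t)\|_{Z_0}$ are infinite for all $t>0$;*

*(b) the solution map $Z_0\to Z_T^{s,\theta}$ is not Lipschitz near $0$ if $s>1/2$;*

*(c) it is not Lipschitz near $0$ if $\theta=\alpha$.*

I refer throughout to the arXiv text of [CKS]. An erratum appeared in 2004. I have not seen it, and I claim no priority for noticing these defects.

### Previous work and what is new

Picard iteration for (1) fails in unweighted Sobolev spaces [MST1]. Colliander, Ionescu, Kenig and Staffilani [CIKS] obtained a local Lipschitz flow for *small* finite-energy data with $yu_0\in L^2$. Global well-posedness in the energy space is due to Ionescu, Kenig and Tataru [IKT]. The simplest proof of it that I know is by Guo and Molinet [GM], who also prove unconditional local well-posedness in $H^{s,0}$ for $s>3/4$. Local well-posedness holds for $s>1/2$ [G, KSS].

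These well-posedness proofs use Bourgain-type spaces, and none gives Theorem 1. The space $Z_0$ is not contained in the energy space, and the unweighted theories give only continuous dependence in the data norm.

What is new here is the removal of smallness, and the proof. Instead of contracting twelve norms simultaneously, we estimate three quantities in turn:

1. the $H^2$ norm, using the energy and one integration by parts in time;
2. the local smoothing norms, using one positive commutator;
3. the weighted norms, which then satisfy a *linear* inequality.

We use no Bourgain spaces, fractional Leibniz rules, weighted Littlewood–Paley theory or rescaling, and no lemma of [CKS].

### Quoted results

Besides textbook harmonic analysis, we use three classical facts.

**(A)** [IN], [MST2, Propositions 1 and 2]. If $u_0,\partial_x^{-1}u_0\in H^\infty$, then (1) has a local solution with $u,\partial_x^{-1}u\in C_tH^\infty$. It continues as long as $\|\nabla u\|_{L^1_tL^\infty}$ stays finite.

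**(B)** Calderón's commutator estimate [CM]. If $|m^{(k)}(\xi)|\le C_k\langle\xi\rangle^{1-k}$ for all $k$, then $\|[m(-i\partial_x),a]g\|_{L^2(\mathbb R)}\lesssim\|a'\|_{L^\infty}\|g\|_{L^2}$.

**(C)** [KPV]. In one dimension, $\|\partial_y\int_0^te^{\pm i(t-s)\partial_y^2}G(s)\,ds\|_{L^\infty_yL^2_t}\lesssim\|G\|_{L^1_yL^2_t}$. This is needed only for the second norm in (2).

We also use an elementary fact about multipliers.

**(M)** A symbol $m$ acts boundedly for $\|\cdot\|_\alpha$ if, uniformly in $\xi$, it is bounded and $\partial_\eta m\in L^2_\eta+L^\infty_\eta$. Indeed, it then multiplies $L^2_\eta$ and $H^1_\eta$, hence $H^\alpha_\eta$.

By (M), our $Z_0$ norm is equivalent to that of [CKS], which uses $1+D^\gamma$ or $(1+D)^\gamma$ in place of $J^\gamma$. In (3) only the size of the symbol will matter.

## 2. Free waves

Constants may depend on $T$. Write $R=\langle(\xi,\eta)\rangle$, $\nu=\min(1,|\xi|)$ and $\kappa=R/\nu$.

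Let $Z$ have the norm of $Z_0$, with $\|f\|_{H^2}$ weakened to $\|J_x^{-2/3}f\|_{H^2}$. Comparing symbols, using (M) and $\epsilon\le1/24$, gives
$$\|\partial_xG\|_Z\lesssim\|G\|_*:=\|G\|_\alpha+\|J_x^{1/3}\Delta G\|_\alpha , \tag{6}$$
$$\big\|(\langle\eta\rangle/|\xi|)^\alpha\,\big(R\kappa^\epsilon+R\nu^{-1/4}+\Lambda(\xi,\eta)\big)\hat f\,\big\|\lesssim\|f\|_Z. \tag{7}$$
To check (7), note that for $|\xi|\ge1$ the symbol is $O(|\xi|^{-2/3}R^2)$. For $|\xi|<1$ it is $O(m+m^{3/4}(R^2)^{1/4})$, where $m=|\xi|^{-3/4-\epsilon}\langle\eta\rangle^{3/2+\epsilon}$.

**Lemma 3** (cf. [NP]). $\|U(t)f\|_\alpha\lesssim\|f\|_\alpha+\|(D_y/D_x)^\alpha f\|$. *If the right side is finite, $U(t)f$ is continuous in $t$ for $\|\cdot\|_\alpha$.*

*Proof.* We have $U(-t)e^{iry}U(t)=Ve^{iry}V$, where $V$ has symbol $e^{-itr\eta/\xi}$. All the factors are unitary, so
$$\|(e^{iry}-1)U(t)f\|\le\|(e^{iry}-1)f\|+2\|(V-1)f\|.$$
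Take norms in $L^2(|r|^{-1-2\alpha}dr)$ and use $\int|e^{irs}-1|^2|r|^{-1-2\alpha}dr=c|s|^{2\alpha}$. Continuity follows by density. ∎

For $z=x$ or $y$, let $\|g\|_{\ell^p_zL^q}$ be the $\ell^p_k$ norm of the space-time $L^q$ norms of $g$ on the slabs $k\le z<k+1$. A *block* is a region $|\xi|\sim N$, $\langle\eta\rangle\sim H$, with $N>0$ and $H\ge1$ dyadic. On a block, $R,\nu,\kappa$ are essentially constant.

**Lemma 4.** *Suppose $\|f\|=1$ and $\hat f$ is supported in a block. Up to a factor $C\log(2+\kappa)$, the norm of $U(t)f$ is at most*
$$\nu^{3/4}\ \text{ in } L^2_tL^\infty_{xy},\qquad R\ \text{ in }\ell^2_yL^\infty\text{ and in }\ell^4_xL^\infty,\qquad R\nu^{-1/4}\ \text{ in }\ell^2_xL^\infty .$$

*Proof.* We use $TT^*$, as in [KPV]. Let $K(t,x,y)$, $|t|\le T$, be the kernel of $U(t)$ smoothly cut off to the block. The squares of the $L^2_tL^\infty$ and $\ell^2_zL^\infty$ norms are bounded by $\|K\|_{L^1_tL^\infty}$ and $\|K\|_{\ell^1_zL^\infty}$ respectively.

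The cutoff in $\eta$ is convolution with a function of bounded $L^1$ norm. Without it, the $\eta$ integral is Gaussian [Sa], and for each sign of $\xi$ it leaves
$$c|t|^{-1/2}\int|\xi|^{1/2}e^{i(t\xi^3+\xi(x-y^2/4t))}\chi(\xi/N)\,d\xi .$$
This is $O(N^{3/2}|t|^{-1/2})$ trivially, and $O(|t|^{-1})$ by van der Corput's lemma. Hence
$$|K|\lesssim\min(NH,\nu^{3/2}/|t|).$$
Integrating in $t$ gives the first bound.

The group velocities in $x$ and $y$ are $O(V_x)$ and $O(V_y)$, where $V_x=\kappa^2$ and $V_y=\kappa$. Where $|z|\ge CV_z|t|$, two integrations by parts give $|K|\lesssim NH\langle Nx\rangle^{-2}$ for $z=x$, and $|K|\lesssim NH\langle Hy\rangle^{-2}$ for $z=y$. Elsewhere $|z|\lesssim V_z$ and $|K|\lesssim\min(NH,\nu^{3/2}V_z/|z|)$. Thus
$$\|K\|_{\ell^1_zL^\infty}\lesssim R^2+\nu^{3/2}V_z\log(2+\kappa),$$
which gives both $\ell^2$ bounds. For $\ell^4_x$, interpolate with $\|U(t)f\|_{L^\infty}\lesssim(NH)^{1/2}\lesssim\nu^{1/2}R$. ∎

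Changing variable from $\xi$ or $\eta$ to $\omega$ and applying Plancherel gives
$$\|\partial_xP_+U(t)f\|_{L^\infty_xL^2_{ty}}+\|(D_y/D_x)^{1/2}U(t)f\|_{L^\infty_yL^2_{tx}}\lesssim\|f\|, \tag{8}$$
because $\omega_\xi\ge2\xi^2$ on the support of $P_+$, and $\omega_\eta=2\eta/\xi$.

Put $|g|_\sigma=\|\langle y\rangle^\sigma(|g|+|\nabla g|)\|_{L^\infty_{xy}}$ and
$$M(g)=\big\||g|_\alpha\big\|_{L^2_t}+\|\langle y\rangle^\alpha g\|_{\ell^2_yL^\infty}+\|\langle y\rangle^\alpha g\|_{\ell^4_xL^\infty}+\|\langle y\rangle^\theta g\|_{\ell^2_xL^\infty}.$$

**Lemma 5.** *For $u=U(t)f$, the quantities $M(u)$, $\sup_t[u(t)]$, (3) and (4) are all $O(\|f\|_Z)$.*

*Proof.* Let $\|f\|_Z=1$. Lemma 3 and (7) bound $[u(t)]$. Estimate (8) bounds (3), since $|\xi||\xi/\eta|^{1/2}\Lambda\lesssim|\xi|^{-2/3}\eta^2$ when $1\le\xi^2\le|\eta|$.

Let $\mathcal X$ be a norm from Lemma 4, with bound $C_{\mathcal X}$. Let $P$ be a smooth cutoff to a block, and put $m=\langle y\rangle+H/N$. The identity $yU(t)=U(t)(y-2t\partial_x^{-1}\partial_y)$ gives
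$$\|\langle y\rangle^\sigma U(t)Pg\|_{\mathcal X}\lesssim C_{\mathcal X}\|m^\sigma g\|$$
for $\sigma=0,1$. The three lines theorem extends this to $0\le\sigma\le1$.

Decompose $f$ smoothly into blocks $f_{N,H}$. By (M), $\|f_{N,H}\|_\alpha\lesssim R^{-1}\nu^{1/4}\kappa^{-\epsilon}$. With (7), and then Hölder's inequality, we get
$$\|m^\alpha f_{N,H}\|\lesssim R^{-1}\min(\kappa^{-\epsilon},\nu^{1/4}),\qquad\|m^\theta f_{N,H}\|\lesssim R^{-1}\nu^{1/4}\kappa^{-\epsilon(1-\theta/\alpha)}.$$
A gradient costs a factor $R$. So each block contributes $O(\kappa^{-c})$ to $M(u)$ for some $c>0$, and this is summable.

For (4), apply this to $f^l$ and $f^h$. For $f^h$ we have $\nu\sim1$, so $\theta=\alpha$ is allowed. ∎

## 3. The $H^2$ bound

The next lemma uses the time splitting of [KT, Ke].

**Lemma 6.** *On any $[0,\tau]\subset[0,T]$,*
$$\|g\|_{L^2_tL^\infty}\lesssim\|g\|_{L^\infty_tH^{1/3}}+\|g\|_{L^\infty_tH^{1/3}}^{1/2}\|\mathcal Lg\|_{L^2_{txy}}^{1/2}.$$

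*Proof.* Put $a=\|g_{N,H}\|_{L^\infty_tL^2}$ and $b=\|\mathcal Lg_{N,H}\|_{L^2_{txy}}$. Apply Duhamel's formula and Lemma 4 on each of $n$ equal subintervals:
$$\|g_{N,H}\|_{L^2_tL^\infty}^2\lesssim\nu^{3/2}\log^2(2+\kappa)\,(na^2+b^2/n).$$
Choose $n\sim1+b/a$. Since $a\lesssim R^{-1/3}\|g\|_{L^\infty_tH^{1/3}}$, the square roots are summable over the blocks. ∎

**Uniqueness** follows at once. By Lemma 6, any solution in $L^\infty_tH^2$ has $u_x\in L^2_tL^\infty$. The difference of two solutions satisfies $\frac d{dt}\|w\|^2=-\beta\int(u+v)_xw^2$, and Gronwall's lemma applies.

For data small in $Z_0$, Lemma 6 and the usual energy inequality already bound $\|u\|_{H^2}$. For large data we need one trilinear estimate. The change of variables in its proof adapts [IKT, Lemma 5.1(a)].

Write $p_i=(\xi_i,\eta_i)$, $p=p_1+p_2=(\xi,\eta)$, $\Omega=\omega(p_1)+\omega(p_2)-\omega(p)$ and $\Gamma=\{0<\xi_1\le\xi_2\}$.

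**Lemma 7.** *For $f_i\ge0$ with $\|f_i\|=1$,*
$$\int_\Gamma\frac{\xi}{\xi+|\Omega|}\,f_1(p_1)f_2(p_2)f_3(p)\,dp_1dp_2\lesssim1 .$$

*Proof.* Put $c=\eta/\xi$ and define $r$ by $\eta_1=\xi_1(c+r\xi_2)$, $\eta_2=\xi_2(c-r\xi_1)$. Then
$$\Omega=\xi_1\xi_2\xi\,(r^2-3).$$
For dyadic $K\le N$ and $L\ge1$, let $I$ be the integral of $f_1f_2f_3$ over $\xi_1\in[K,2K)$, $\xi_2\in[N,2N)$, $|\Omega|\le L\xi$. On this set $|r^2-3|\le L/(KN)$. We claim that
$$I\lesssim(KL)^{1/2}\ \text{ always},\qquad I\lesssim LK^{-1/2}\ \text{ if }L\le K^2. \tag{9}$$
This suffices. It gives $\sum_{K,L}I/L\lesssim\sum_LL^{-1/4}$, and the sum over $N$ follows by Cauchy–Schwarz because $\xi\sim\xi_2\sim N$.

For fixed $p$ we have $d\eta_1=\xi_1\xi_2\,dr$, so the admissible $p_1$ form a set of measure $O(KL)$. Cauchy–Schwarz gives the first bound.

If $L\le K^2$, then $2\le r^2\le4$, and by symmetry we may take $r>0$. Use $\lambda=\Omega$ as a variable in place of $\eta_1$. Then $d\eta_1=d\lambda/(2r\xi)$, so
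$$I\lesssim L\sup_\lambda I_\lambda,\qquad I_\lambda=\int f_3\int f_1f_2\,d\xi_1\,dp.$$
Here $\eta_1=\xi_1(c+h(\xi,\xi_1))$ and $\eta_2=\xi_2(c-h(\xi,\xi_2))$, where
$$h(\xi,s)=\big(3(\xi-s)^2+\lambda(s^{-1}-\xi^{-1})\big)^{1/2}.$$
Cauchy–Schwarz in $p$, and then in $\xi_1$, gives
$$I_\lambda^2\le\int f_1\big(s,s(c+h(\xi,s))\big)^2\,f_2\big(s',s'(c-h(\xi,s'))\big)^2\,\xi\,d\xi\,dc\,ds\,ds'.$$
In this integral $s\sim K$ and $s'\sim\xi\sim N$. Moreover $\xi$ lies in the half-line $\{\xi>s:|\lambda|\le s(\xi-s)\xi\}$, and in the corresponding half-line for $s'$.

On that half-line, $h\le2(\xi-s)$ and $2hh_\xi=6(\xi-s)+\lambda/\xi^2\ge5(\xi-s)$, so $h_\xi\ge1$. For fixed $s,s'$, the map from $(\xi,c)$ to the second arguments of $f_1,f_2$ is therefore injective, with Jacobian at least $2ss'$. Thus $I_\lambda^2\lesssim1/K$, which proves (9). ∎

Call $u_0$ *regular* if $\hat u_0\in C_c^\infty(\{\xi\ne0\})$. Regular data are dense in $Z_0$: cut off in $\xi$, cut off in $\eta$, and mollify. From now on, constants may also depend on $C_0\ge\|u_0\|_{Z_0}$.

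**Proposition 8.** *For regular data the solution is global, and on $[0,T]$ we have $\|u\|_{L^\infty_tH^2}+\big\||u|_0\big\|_{L^2_t}\lesssim1$.*

*Proof.* By (A), it suffices to prove the bound on compact subintervals of the lifespan. Note that $\|u\|$ is conserved.

*Step 1: energy.* The energy of $u_0^l$ is not controlled, so we treat it as a background, in the spirit of [MST2]. Put
$$\varphi=U(t)u_0^l,\qquad q=u-\varphi,\qquad e=\|q_x\|^2+\|\partial_x^{-1}q_y\|^2.$$
Then $e(0)\lesssim1$. Cauchy–Schwarz in frequency, against the first term of $[u_0]$, bounds $\varphi_{xxx}$, $\varphi_y$ and $\partial_x^{-1}\varphi_y$ in $L^\infty$. Since $\mathcal Lq=\mathcal Lu=-\beta(u^2)_x$,
$$\frac d{dt}\Big(\frac e2-\frac\beta3\int u^3\Big)=\beta\int u^2\varphi_{xxx}+2\beta\int uu_y\,\partial_x^{-1}\varphi_y .$$
Write $u_y=\varphi_y+\partial_x(\partial_x^{-1}q_y)$ and integrate the second term by parts. This shows that the right side is $O(1+e)$.

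Next, $\partial_y\int q^2dx=-2\int q_x\,\partial_x^{-1}q_y\,dx$, so $\sup_y\int q^2dx\le e$. Together with $\int|q|^3dx\lesssim\|q\|_{L^2_x}^{5/2}\|q_x\|_{L^2_x}^{1/2}$, this gives $\int|u|^3\lesssim1+e^{3/4}$. Gronwall's lemma now yields $e\lesssim1$, so
$$\|J_xu\|+\|J_x^{-1}u_y\|\lesssim1. \tag{10}$$
This bounds $u$ in $H^{1/3}$. Lemma 6 gives $\|u\|_{L^2_tL^\infty}\lesssim1+\|u\|_{L^2_tL^\infty}^{1/2}$, hence $\|u\|_{L^2_tL^\infty}\lesssim1$.

*Step 2: $u_{xx}$.* Symmetrizing in frequency,
$$\frac d{dt}\|u_{xx}\|^2=-10\beta\int u_xu_{xx}^2=\operatorname{Re}\int_\Gamma m\Phi,$$
where $\Phi=\hat u(p_1)\hat u(p_2)\overline{\hat u(p)}$ and $|m|\lesssim\xi_1\xi_2^2\xi^2$.

By (1), $\Phi_t=i\Omega\Phi+\Psi$. Here $\Psi$ is a sum of three terms, each obtained from $\Phi$ by replacing one $u$ with $-\beta(u^2)_x$. We use a normal form [Sh] with a shifted denominator:
$$\Phi=\frac{\Phi_t+\xi\Phi-\Psi}{\xi+i\Omega},\qquad \mathcal C:=\operatorname{Re}\int_\Gamma\frac{m\Phi}{\xi+i\Omega}.$$
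Lemma 7 and the inequalities $\|\partial_x^k(u^2)\|\lesssim\|u\|_{L^\infty}\|\partial_x^ku\|$, $k=1,2$, give
$$|\mathcal C|\lesssim\|u_x\|^2\|u_{xx}\|,\qquad\Big|\frac d{dt}\big(\|u_{xx}\|^2-\mathcal C\big)\Big|\lesssim(1+\|u\|_{L^\infty})\|u_x\|\|u_{xx}\|^2 .$$
By Gronwall's lemma, $\|u_{xx}\|\lesssim1$. With (10), this bounds $u_x$ in $H^{1/3}$. Lemma 6 then gives $\|u_x\|_{L^2_tL^\infty}\lesssim1$.

*Step 3: $u_{yy}$.* First, $\frac d{dt}\|u_y\|^2=-2\beta\int u_xu_y^2$, so $\|u_y\|\lesssim1$. Let $\Theta=1+\sup_t\|u_{yy}\|$. By interpolation,
$$\|u_{xy}\|\lesssim\Theta^{1/2},\qquad\|u_y\|_{H^{1/3}}\lesssim\Theta^{1/3},\qquad\|\mathcal Lu_y\|_{L^2_{txy}}\lesssim\Theta^{1/2}.$$
Lemma 6 gives $\|u_y\|_{L^2_tL^\infty}\lesssim\Theta^{5/12}$. Finally,
$$\frac d{dt}\|u_{yy}\|\lesssim\|u_x\|_{L^\infty}\|u_{yy}\|+\|u_y\|_{L^\infty}\|u_{xy}\|.$$
Hence $\Theta\lesssim\Theta^{11/12}$, and so $\Theta\lesssim1$. ∎

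## 4. The Lipschitz estimate

### Local smoothing

Choose a smooth nonnegative partition
$$1=\chi_0(\xi)+\sum_N\big(\chi(\xi/N)+\chi(-\xi/N)\big),\qquad N=100\cdot1.01^k,\quad k\ge0,$$
with $\chi_0$ compactly supported and $\chi$ supported in $[0.99,1.01]$. Choose another, $1=\phi_-+\phi_0+\phi_+$, with $\phi_0$ supported in $[-1.4,1.4]$ and $\phi_\pm$ supported in $\pm[1.2,\infty)$.

Let $X_0,X_N,Y_N^j$ have symbols $\chi_0(\xi),\chi(\xi/N),\phi_j(\eta/N^2)$, and put $\Pi=\Pi_N^j=Y_N^jX_N$. As our functions are real, negative $\xi$ can be ignored. Set
$$(z,V)=(x,N^2)\ \text{ if }j=0,\qquad(z,V)=(y,N)\ \text{ if }j=\pm .$$
Let primes on $\omega$ denote derivatives in the variable dual to $z$. Within distance $1$ of the support of $\Pi$, the derivative $\omega'$ has constant sign, $|\omega'|\ge V/2$, and $|\omega'''|\lesssim1$.

Time norms, including $M$, are now taken over $[0,\tau]$ with $\tau\le T$. For $B$ in the range of $\Pi$, and for real $g$, put
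$$s(B)=\|B\|_{L^\infty_tL^2}+V^{1/2}\|B\|_{\ell^\infty_zL^2},\qquad S(g)^2=\|X_0g\|_{L^\infty_tH^2}^2+\sum_\Pi s(\Pi\Delta g)^2 .$$
Note that $\|g\|_{L^\infty_tH^2}\lesssim S(g)$. The next lemma is a version of Kato's argument [Ka].

**Lemma 9.** *If $B$ is smooth and in the range of $\Pi$, $b$ is real, and $\mathcal LB+b\,\partial_xB=F$, then*
$$s(B)^2\lesssim\|B(0)\|^2+\int_0^\tau(1+|b|_0)\|B\|^2dt+\|FB\|_{L^1_{txy}} .$$

*Proof.* For bounded real $\psi=\psi(z)$,
$$\frac d{dt}\int\psi|B|^2=-\langle i[\omega(D),\psi]B,B\rangle+\int(\psi b)_x|B|^2+2\operatorname{Re}\int\psi F\bar B .$$
Taking $\psi=1$ bounds $\|B\|_{L^\infty_tL^2}$.

Next take $\psi'=\rho^2$, where $\rho$ is real, $\rho\ge1$ on $[0,1]$, and $\hat\rho\in C_c^\infty(-1,1)$. In the variable dual to $z$, the operator $i[\omega(D),\psi]-\rho\,\omega'(D)\rho$ has kernel
$$c\int\hat\rho(\zeta-\sigma)\hat\rho(\sigma-\zeta')\Big(\frac{\omega(\zeta)-\omega(\zeta')}{\zeta-\zeta'}-\omega'(\sigma)\Big)d\sigma .$$
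Expand the bracket about $(\zeta+\zeta')/2$. The constant terms cancel, and the linear term integrates to zero by the symmetry $\sigma\mapsto\zeta+\zeta'-\sigma$. On the support of $\hat B$ the kernel is therefore $O(\sup|\omega'''|)\,1_{|\zeta-\zeta'|\le2}$. Consequently
$$\langle i[\omega(D),\psi]B,B\rangle=\langle\omega'(D)\rho B,\rho B\rangle+O(\|B\|^2).$$
The main term has constant sign and size at least $V\|\rho B\|^2/2$. Integrate in time and translate $\rho$. ∎

### The product

For real $a,w$, put $A=\Pi\Delta a$ and $B=\Pi\Delta w$. Then
$$\Pi\Delta\partial_x(aw)=a\,\partial_xB+w\,\partial_xA+E_\Pi, \tag{11}$$
where $E_\Pi=[\Pi\partial_x,a]\Delta w+[\Pi\partial_x,w]\Delta a+2\Pi\partial_x(\nabla a\cdot\nabla w)$. For $\sigma=0$ or $\alpha$,
$$\|\langle y\rangle^\sigma (|aw|+|\Delta(aw)|)\|+\Big(\sum_\Pi\|\langle y\rangle^\sigma E_\Pi\|^2\Big)^{1/2}\lesssim|a|_\sigma\|w\|_{H^2}+|w|_\sigma\|a\|_{H^2}. \tag{12}$$
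Only the commutators need an argument. Write
$$[\Pi\partial_x,a]=Y^j_N[X_N\partial_x,a]+[Y_N^j,a]\,\partial_xX_N .$$
In the first term, discard $Y_N^j$ by (M). Then apply (B) for each fixed $y$ to the symbol $\sum_N\pm\xi\chi(\xi/N)$, and average over the signs. In the second term, the kernel $k$ of $Y_N^j$ satisfies $\int\langle y\rangle|yk(y)|\,dy\lesssim N^{-2}$, because $\phi_j'\in C_c^\infty$. By the mean value theorem, that term has norm $O(|a|_\sigma/N)$ from $L^2$ to the weighted space. This proves (12).

Since $s(\partial_xA)\lesssim Ns(A)$, Hölder's inequality gives
$$\|w\,\partial_xA\|_{L^2_{txy}}\lesssim M(w)s(A)\qquad(j=0), \tag{13}$$
$$\|w\,\partial_xA\|_{\ell^1_yL^2}\lesssim\|\langle y\rangle^\alpha w\,\partial_xA\|_{L^2_{txy}}\lesssim N^{1/2}M(w)s(A)\qquad(\text{all }j). \tag{14}$$
For (13), and for (14) with $j=\pm$, pair $\ell^2_zL^\infty$ with $\ell^\infty_zL^2$. For (14) with $j=0$, pair $\ell^4_xL^\infty$ with $\|A\|_{\ell^4_xL^2}\lesssim N^{-1/2}s(A)$.

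Two consequences follow. Using (13) for $j=0$ and (14) for $j=\pm$,
$$\|w\,\partial_xA\;B\|_{L^1_{txy}}\lesssim M(w)s(A)s(B). \tag{15}$$
Using (11), (12), (14) and $\sum_NN^{1/3-1+1/2}<\infty$,
$$\big\|\|aw\|_*\big\|_{L^2_t}\lesssim M(a)S(w)+M(w)S(a). \tag{16}$$

### Proof of Theorem 1

Let $u,v$ have regular data. Put $w=u-v$ and $a=\beta(u+v)$, so that $\mathcal Lw+\partial_x(aw)=0$.

*Step 1: smoothing for one solution.* If $v=0$, the two main terms in (11) combine into the transport term $2\beta u\,\partial_xB$. Lemma 9, (12) and Proposition 8 give $S(u)\lesssim1$. Hence $S(a)\lesssim1$ for general $u,v$.

*Step 2: smoothing for the difference.* Apply Lemma 9 with $b=a$ and $F=-w\,\partial_xA-E_\Pi$. Sum over $\Pi$ using (12) and (15), and add the inequality $\frac d{dt}\|X_0w\|_{H^2}^2\lesssim\|aw\|_{H^2}\|w\|_{H^2}$. The result is
$$S(w)^2\lesssim\|w_0\|_{H^2}^2+M(w)S(w)+\int_0^\tau(1+|a|_0)\|w\|_{H^2}^2\,dt .$$
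By Gronwall's lemma, $S(w)\lesssim\|w_0\|_{H^2}+M(w)$.

*Step 3: weights.* Let
$$W(\tau)=\|w_0\|_{Z_0}+\int_0^\tau\|aw\|_*\,dt .$$
This is finite. Indeed, multiplying (1) by $\psi^2u$ with $\psi=\min(\langle y\rangle,n)$ gives $\frac d{dt}\|\psi u\|\le2\|\partial_x^{-1}u_y\|$. So $\langle y\rangle u\in L^\infty_tL^2$, and interpolation with $H^\infty$ bounds every derivative of $u$ in $\|\cdot\|_\alpha$.

Duhamel's formula, Minkowski's inequality, Lemma 5 and (6) give $M(w)\lesssim W(\tau)$. By Step 2, $S(w)\lesssim W(\tau)$ as well.

First take $v=0$. Then (16) and Step 1 give
$$\|W'\|_{L^2(0,\tau)}\le CW(\tau). \tag{17}$$
Thus $W(\tau)\le W(\tau-h)+Ch^{1/2}W(\tau)$. So $W$ at most doubles on intervals of a fixed length, and $W(T)\lesssim W(0)$. In particular $M(u)\lesssim1$.

For general $v$ we now know that $M(a)+S(a)\lesssim1$. So (16) again gives (17), and
$$W(T)+M(w)+S(w)\lesssim\|w_0\|_{Z_0}. \tag{18}$$

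*Step 4: the norms in (5).* The quantity $S(w)$ controls $\|w\|_{L^\infty_tH^2}$. By Lemma 5 and Duhamel's formula, $W(T)$ controls $\sup_t[w]$, (3) and (4).

Consider the last two terms of $\|w-U(t)w_0\|_{Z_0}$. By Lemma 3, these terms for $U(t)\partial_xG$ are bounded by $\|G\|_*+\|D_x^{-2\epsilon}J_y^2G^l\|$. For $G=aw$, since $H^2_y$ is an algebra,
$$\|D_x^{-2\epsilon}J_y^2G^l\|\lesssim\|G\|_{L^1_xH^2_y}\lesssim\|a\|_{H^2}\|w\|_{H^2}.$$
So these terms are also controlled by (18).

It remains to bound (2). By Plancherel in $x$, we may square-sum over the pieces $X_0\Delta w$ and $\Pi\Delta w$. By (11)–(13) and (18), the pieces $X_0\Delta w$ and $\Pi_N^0\Delta w$ have forcing terms whose $L^2_{txy}$ norms have square sum $O(\|w_0\|_{Z_0}^2)$. So (8) and Minkowski's inequality handle them, using $|\xi|\le|\eta/\xi|$ on the support of $P_-$.

The pieces with $j=\pm$ are annihilated by $P_+$. For these, apply a slightly larger cutoff $\tilde\Pi$ to Duhamel's formula. Rescaling (C) for each $\xi$ gives
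$$\Big\|\partial_x^{-1}\partial_y\int_0^tU(t-s)G(s)\,ds\Big\|_{L^\infty_yL^2_{tx}}\lesssim\|G\|_{L^1_yL^2_{tx}}.$$
The kernel of $\tilde\Pi\partial_x\partial_y^{-1}$ has $L^1$ norm $O(1/N)$. Together with (8), this yields
$$N^{1/2}\|B\|_{L^\infty_yL^2_{tx}}\lesssim\|B(0)\|+\|E_\Pi\|_{L^2_{txy}}+N^{-1/2}\|a\,\partial_xB+w\,\partial_xA\|_{L^1_yL^2_{tx}} .$$
Square-sum using (12), (14) and (18). This proves (5) for regular data. Continuity in time follows from Lemma 3 and dominated convergence.

*Step 5: general data.* Approximate $u_0\in Z_0$ by regular data. By (5), the solutions are Cauchy in $C([0,T];Z_1)\cap Z_T^{1/2,\theta}$, and their Duhamel parts are Cauchy in $C([0,T];Z_0)$. The limit solves (1) and inherits (5). Uniqueness was proved after Lemma 6. ∎

## 5. Proof of Proposition 2

**(a)** Let $\hat f=|\xi|^{1/4+2\epsilon}1_{|\xi|<1}\,e^{-\eta^2}$, so that $f\in Z_0$. For a Schwartz function $g\ne0$, dispersion forces half of the mass of $e^{is\partial_y^2}g$ into $|y|\ge c|s|$. Applying this with $s=-t/\xi$ gives
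$$\|D_x^{-\sigma}J_y^\gamma U(t)f\|_\alpha^2\gtrsim t^{2\alpha}\int_0^1\xi^{-1/2+2\epsilon-2\sigma}d\xi=\infty\qquad(\sigma\ge\tfrac14+\epsilon).$$
Take $u_0$ to be any nonzero multiple of $f$. Since $u(t)-U(t)u_0\in Z_0$, claim (a) follows.

For (b) and (c), let $u_\lambda$ be the solution with data $\lambda f$. By Theorem 1 and Duhamel's formula, $u_\lambda/\lambda\to U(t)f$ in $L^\infty_tH^1$ as $\lambda\to0$. A Lipschitz bound near $0$ would therefore imply, by lower semicontinuity,
$$\|U(t)f\|_{Z_T^{s,\theta}}\lesssim\|f\|_{Z_0}. \tag{19}$$
By linearity, (19) would then hold for complex $f$ too. Fix a nonzero $g\ge0$ in $C_c^\infty(-1,1)$, and let $n\to\infty$.

**(b)** Let $\hat f=1_{[n,n+1]}(\xi)\,g(\eta-2n^2)$. Then $f=P_-f^h$ and $\|f\|_{Z_0}\sim n^4$. For fixed $\xi$, $|y|\le c$ and $0\le t\le c/n$, the phase $y\eta+t\eta^2/\xi$ is nearly constant on the support. Hence
$$\|D_x^sP_-\Delta U(t)f\|_{L^\infty_yL^2_{tx}}\gtrsim n^{s+4-1/2},$$
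and (19) forces $s\le1/2$.

**(c)** Let $\hat f=\xi^{-3/2}g\big((\eta-n\xi)/\sqrt\xi\big)$ for $n^{-3/4}\le\xi\le n^{-1/2}$, and $\hat f=0$ otherwise. On the support, $\eta\sim n\xi$, and the weight $\langle y\rangle^\alpha$ costs a factor $\xi^{-\alpha/2}$. The first term of $[f]$ has size $n^{1+\alpha}(\log n)^{1/2}$, and all other terms of $\|f\|_{Z_0}$ are $O(n^{3/2})$.

At $(x,y)=(n^2t,-2nt)$, the phase $x\xi+y\eta+t\omega$ equals
$$t\big(\xi^3+(\eta-n\xi)^2/\xi\big)\in[0,2t].$$
So $|U(t)f|\gtrsim\int\hat f\sim\log n$ at these points, for $0\le t\le\min(T,1/2)$. Therefore
$$\|\langle y\rangle^\alpha U(t)f\|_{L^2_xL^\infty_{ty}}\gtrsim n^{1+\alpha}\log n,$$
which contradicts (19) for $\theta=\alpha$. ∎
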